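# Optimal isoperimetry from functional inequalities under convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** E. Milman proved that, under nonnegative curvature and three hypotheses on the Young function, an Orlicz–Sobolev inequality is equivalent to an isoperimetric inequality. We prove an exact form of this principle. For each volume, an RCD(0,∞) probability space has a 1-Lipschitz map onto a truncated exponential law with the same isoperimetric profile at that volume. As a consequence, we remove two of Milman's hypotheses and show that the third cannot be dropped. We also strengthen his isoperimetric conclusion by an optimal factor. Finally, we determine the best constants in the Buser–Ledoux and Bakry–Ledoux theorems under nonnegative curvature.

## 1. Introduction

### 1.1 Setting

Let $(X,d)$ be a complete separable metric space with a Borel probability measure $\mu$ that is not a point mass. We call the space **convex** if $(\operatorname{supp}\mu,d,\mu)$ is RCD(0,∞) in the sense of [AGS]. Weighted manifolds with $\mathrm{Ric}+\mathrm{Hess}\,\psi\ge0$ are convex, and the condition is stable under weak convergence of measures [GMS]. So the class contains all log-concave measures and all spaces satisfying the convexity assumptions of [M1, §1.2]. It also contains singular and infinite-dimensional spaces.

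Write $A_r=\{d(\cdot,A)<r\}$ and
$$\mu^+(A)=\liminf_{r\downarrow0}\frac{\mu(A_r)-\mu(A)}r,\qquad I(v)=\inf\{\mu^+(A):\mu(A)=v\}.$$
Test functions are Lipschitz on balls, $|\nabla f|$ is the local Lipschitz constant, and $Mf$ is a median.

For a Young function $N$, let $\|\cdot\|_N$ be the Orlicz (Luxemburg) norm and put $\varphi(v)=1/N^{-1}(1/v)$. For $q\in[1,\infty]$, let $p$ be the conjugate exponent. Let $D=D_{N,q}$ and $D^{\rm iso}=D^{\rm iso}_{N,q}$ be the best constants in
$$D\|f-Mf\|_N\le\|\nabla f\|_q,\qquad \min\{I(v),I(1-v)\}\ge D^{\rm iso}v^{1-1/q}\varphi(v)\quad(0<v\le\tfrac12).$$
We also use the Cheeger, Poincaré and log-Sobolev constants
$$h=\inf_v\frac{I(v)}{\min(v,1-v)},\qquad \lambda_q=\inf_f\frac{\int|\nabla f|^q\,d\mu}{\min_c\int|f-c|^q\,d\mu},\qquad \rho=\inf_f\frac{2\int|\nabla f|^2\,d\mu}{\operatorname{Ent}_\mu f^2}.$$
Thus $\lambda_2$ is the spectral gap. The standard Gaussian density and distribution function are $\gamma$ and $\Phi$, and $I_\gamma=\gamma\circ\Phi^{-1}$.

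### 1.2 Previous results

Consider the following hypotheses.

* **(N1)** $N(t)/t^q$ is non-decreasing.
* **(N2)** For some $\alpha>0$, $\varphi(v)/v^\alpha$ is non-decreasing on $(0,\frac12]$.
* **(N3)** $\alpha>1/q-1/2$.

Condition (N2) holds for some $\alpha$ exactly when $N(2t)\le KN(t)$ for some $K$ and all large $t$. In [M1] it is imposed on $(0,\infty)$, in the form "$N(t^\alpha)/t$ is non-increasing".

Under these hypotheses and his convexity assumptions, Milman [M1, Theorems 1.1 and 4.13] proved
$$c\,C_{\alpha,q}\,D\le D^{\rm iso}\le C\alpha^{1/q-1}D .$$
For $q<2$ the constant $C_{\alpha,q}=(\alpha+\frac12-\frac1q)^{1/2}$ degenerates. For $q\ge2$ the first inequality holds for every Young function with a universal constant. He treated negative curvature bounds in [M3], and concentration inequalities, which correspond to $q=\infty$, in [M4].

The two classical cases stand as follows.

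* The inequality $\lambda_2\le Ch^2$ is due to Buser [Bu] and Ledoux [L]. The best constant I know of is that of De Ponti and Mondino [DM], namely $C=\frac4\pi\inf_{T>0}T(1-e^{-T})^{-2}\approx3.13$. For the different problem of Dirichlet eigenvalues of convex Euclidean sets, sharp analogues are due to Parini [P] and Brasco [Br].
* The inequality $I\ge c\sqrt\rho\,I_\gamma$ is due to Bakry and Ledoux [BL, L], with a non-optimal $c$. Yu [Y] recently obtained the sharp asymptotic bound $I(v)\ge(1-o(1))\sqrt\rho\,I_\gamma(v)$ as $v\to0$.

### 1.3 New results

Let $\mathcal L$ be the set of affine functions on $[0,1]$ that are positive on $(0,1)$. For $\ell\in\mathcal L$, let $\nu_\ell$ be the image of Lebesgue measure on $(0,1)$ under
$$Q_\ell(s)=\int_{1/2}^s\frac{du}{\ell(u)}.$$
Its density at $Q_\ell(s)$ is $\ell(s)$. Equivalently, its density is $\ell(\frac12)e^{Hx}$ on an interval, where $H$ is the slope of $\ell$.

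**Theorem A (exact reduction).** *Let $X$ be convex and $v\in(0,1)$. There are $\ell\in\mathcal L$ and a 1-Lipschitz map $T:X\to\mathbb R$ such that*
$$T_\#\mu=\nu_\ell,\qquad \ell(v)=I(v),\qquad \ell\ge I\ \text{ on }(0,1).$$
*In particular, $I$ is positive, concave and symmetric on $(0,1)$. If $\mathcal P$ is any property inherited by 1-Lipschitz images in $\mathbb R$, then*
$$\inf\{I_X(v):X\text{ is convex and has }\mathcal P\}=\inf\{\ell(v):\ell\in\mathcal L,\ \nu_\ell\text{ has }\mathcal P\}.\tag{1}$$

Each functional inequality above, with a prescribed constant, is such a property. So (1) gives the best isoperimetric inequality that it implies, with no loss in the constant.

**Theorem B (Orlicz–Sobolev inequalities).** *Let $N$ be any Young function, let $1\le q\le\infty$, and put $w_q(v)=\min\{q,\log_2(1/v)\}$.*

*(a) Every convex space satisfies*
$$I(v)\ge\tfrac1{32}\,D\;w_q(v)\,v^{1-1/q}\varphi(v),\qquad 0<v\le\tfrac12 .$$

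*(b) This is optimal up to the numerical constant. If $q<\infty$ and (N1) holds, then for each $v\le\frac12$ some $\nu_\ell$ satisfies $I(v)\le8D\,w_q(v)v^{1-1/q}\varphi(v)$.*

*(c) Under (N2) alone, every convex space satisfies*
$$\tfrac1{32}D\le D^{\rm iso}\le24\,\alpha^{1/q-1}D .$$

*(d) If $1<q<\infty$, (N1) holds and (N2) fails, then some log-concave measure on $\mathbb R$ has $D^{\rm iso}>0$ and $D=0$.*

Part (c) is Milman's theorem without (N1) and (N3), and without the degenerating constant. The factor $w_q$ in (a) improves his conclusion for large $q$ as well. At $q=\infty$ it matches the logarithmic factor in [M4].

**Theorem C (best constants).** *Every convex space satisfies the following.*

*(a) If $q<\infty$ and (N1) holds, then $D_{N,q}(X)\le\frac h2\,D_{N,q}([0,1])$.*

*(b) For $1<q<\infty$ we have $\lambda_q\le(\pi_qh/2)^q$, where $\pi_q=\frac{2\pi(q-1)^{1/q}}{q\sin(\pi/q)}$. In particular,*
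$$\lambda_2\le\frac{\pi^2}4\,h^2 .$$

*(c) $I\ge\sqrt{2\rho/\pi}\;I_\gamma$. In the notation of [M1], $D_{Gau}\ge\frac2{\sqrt\pi}D_{LS_2}$.*

All three constants are attained by the uniform measure on $[0,1]$. Its classical values are $I\equiv1$, $h=2$, $\lambda_q=\pi_q^q$ and $\rho=\pi^2$.

**Sources of the method.** On smooth manifolds, the geometry behind Theorem A is the Heintze–Karcher comparison around an isoperimetric minimizer. It was used by Gromov, Buser, Morgan and Milman [M4, M5], and truncated exponentials appear in [M5] as models under a diameter bound. Concavity of $I$ was known for smooth weighted manifolds and certain limits (see [M2]), and for non-collapsed finite-dimensional RCD spaces [APPS].

Our proof needs no regularity theory, because we minimize the heat content used by Ledoux [L] in place of the perimeter. The linearization (2) below is familiar from threshold dynamics [EO]. Step 2 uses an isoperimetric Harnack inequality as in [BGL]. A related idea for graphs is Münch's separation principle [Mü].

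## 2. Proof of Theorem A

We may assume that $X=\operatorname{supp}\mu$. This does not change $I$, and real 1-Lipschitz functions extend from subsets. Then $X$ is a length space [AGS].

The measure $\mu$ has no atoms. Indeed, suppose $x$ is an atom. A Wasserstein geodesic from $\delta_x$ to the normalized restriction of $\mu$ to a ball away from $x$ is concentrated at time $s$ on $\{0<d(x,\cdot)\le Cs\}$. Its entropy tends to infinity as $s\to0$, contradicting CD(0,∞).

The heat semigroup $P_t$ is Markov, self-adjoint and positive semidefinite on $L^2(\mu)$. For bounded $g$, the function $P_tg(x)=\int g\,dp_{t,x}$ is Lipschitz, and $p_{t,x}\ll\mu$ [AGS]. Fix $t>0$ and put
$$P=P_t,\qquad\sigma=\sqrt{2t},\qquad\kappa=\sigma\gamma(0)=\sqrt{t/\pi},$$
$$\mathcal E(B)=\int_{B^c}P1_B\,d\mu=\mu(B)-\langle1_B,P1_B\rangle=\mathcal E(B^c).$$
We use three published facts.

* **(F1)** $W_\infty(p_{t,x},p_{t,y})\le d(x,y)$ for all $x,y$ [S].
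* **(F2)** If $0\le g\le1$, then $Pg(x)\ge\Phi\big(\Phi^{-1}(Pg(y))-d(x,y)/\sigma\big)$ for all $x,y$. This is the bound $|\nabla Pg|\le I_\gamma(Pg)/\sigma$ of [BL] and [DM, Proposition 3.1], combined with the Sobolev-to-Lipschitz property [AGS].
* **(F3)** $\mathcal E(B)\le\kappa\operatorname{Per}(B)\le\kappa\,\mu^+(B)$. See [DM, proof of Theorem 1.1] and [ADG].

We first assume that $I(v)<\infty$.

**Step 1: a minimizer.** The set $\{0\le g\le1,\ \int g\,d\mu=v\}$ is convex and weakly compact in $L^2$. By (F2), $P$ maps it to a bounded equi-Lipschitz family. Since $X$ is separable, every sequence in this family has a subsequence converging pointwise, hence in $L^2$. So the convex functional $\langle g,Pg\rangle$ is weakly continuous on the set, and it attains its maximum at an extreme point. Since $\mu$ has no atoms, that point is an indicator $1_A$.

Thus $A$ minimizes $\mathcal E$ among sets of measure $v$, and (F3) gives $\mathcal E(A)\le\kappa I(v)$.

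Positive semidefiniteness of $P$ gives, for all Borel sets $B$ and $C$,
$$\mathcal E(C)\le\mathcal E(B)+\int(1_C-1_B)(1-2P1_B)\,d\mu.\tag{2}$$
Take $B=A$, and obtain $C$ by exchanging subsets of $A$ and $A^c$ of equal measure. Minimality forces $\operatorname{ess\,sup}_{A^c}P1_A\le\operatorname{ess\,inf}_AP1_A$. After changing $A$ by a null set, there is therefore $c\in[0,1]$ with
$$P1_A\ge c\ \text{ everywhere on }A,\qquad P1_{A^c}\ge1-c\ \text{ everywhere on }A^c.$$
Put $a=\Phi^{-1}(c)\in[-\infty,\infty]$ and
$$\ell_t(s)=\kappa^{-1}\big[\mathcal E(A)+(1-2c)(s-v)\big].$$
Everything proved below for $A$ also applies to $A^c$, with $v,c,\ell_t(s)$ replaced by $1-v,\,1-c,\,\ell_t(1-s)$.

**Step 2: parallel sets.** Write $d_A=d(\cdot,A)$, $A_0=A$ and $F(r)=\mu(A_r)$ for $r\ge0$. If $r>0$ and $x\in A_r$, choose $y\in A$ with $d(x,y)<r$. Then (F1) gives $P1_{A_r}(x)\ge P1_A(y)\ge c$.

In a length space, $d(x,A_r)\le d_A(x)-r$ for $x\notin A_r$. Hence (F2) gives
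$$P1_{A_r}(x)\ge\Phi\Big(a-\frac{d_A(x)-r}\sigma\Big)\qquad(r\ge0,\ x\notin A_r).\tag{3}$$

We use (3) twice. First, for $0\le s<r$, (2) and (3) give
$$\mathcal E(A_r)-\mathcal E(A_s)\le\big(1-2c+2(r-s)/\sigma\big)\big(F(r)-F(s)\big).$$
Summing over partitions of $[0,r]$ with mesh tending to zero gives $\mathcal E(A_r)\le\kappa\,\ell_t(F(r))$.

Second, we integrate (3) over $A_r^c$, using $\Phi(a-b)=\int_b^\infty\gamma(a-y)\,dy$. Together the two estimates give
$$\int_0^\infty\gamma(a-y)\,[F(r+\sigma y)-F(r)]\,dy\ \le\ \mathcal E(A_r)\ \le\ \kappa\,\ell_t(F(r))\qquad(r\ge0).\tag{4}$$

**Step 3: compactness.** Letting $r\to\infty$ in (4) gives $\ell_t(1)\ge0$. The same argument for $A^c$ gives $\ell_t(0)\ge0$. Since $\ell_t(v)\le I(v)$, the affine functions $\ell_t$ are uniformly bounded on $[0,1]$. Their slopes $(1-2c)/\kappa$ are therefore bounded, so $a\to0$ as $t\to0$.

The signed distance $f_t=d(\cdot,A)-d(\cdot,A^c)$ is 1-Lipschitz because $X$ is a length space. A fixed ball $B(x_0,R)$ of measure greater than $\max(v,1-v)$ meets both $A$ and $A^c$, so $|f_t(x_0)|\le R$.

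We can thus choose $t_n\to0$ such that:

* $f_{t_n}$ converges pointwise to a 1-Lipschitz function $f$;
* $\ell_{t_n}$ converges uniformly to an affine function $\ell\ge0$ with $\ell(v)\le I(v)$.

From now on, a subscript $n$ refers to time $t_n$. Let $G(r)=\mu\{f\le r\}$. For $r>0$ we have $F_n(r)=\mu\{f_n<r\}$. Hence $F_n(r)\to G(r)$ at every positive continuity point of $G$.

**Step 4: the limit.** For $0\le r_1<r_2$ and $b>0$, monotonicity of $F$ gives
$$\int_{r_1}^{r_2}[F(r+b)-F(r)]\,dr\ge b\,[F(r_2)-F(r_1+b)].$$
Integrating (4) in $r$ and dividing by $\sigma_n$, we obtain
$$\int_0^\infty y\,\gamma(a_n-y)\,[F_n(r_2)-F_n(r_1+\sigma_ny)]\,dy\le\gamma(0)\int_{r_1}^{r_2}\ell_n(F_n(r))\,dr.\tag{5}$$
Since $\int_0^\infty y\gamma(y)\,dy=\gamma(0)$, dominated convergence gives
$$G(r_2)-G(r_1)\le\int_{r_1}^{r_2}\ell(G(r))\,dr\tag{6}$$
for continuity points $0<r_1<r_2$.

Next we exclude a jump at $0$. Inequality (4) at $r=0$ gives
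$$\Phi(a_n-y)\,[F_n(\sigma_ny)-v]\le\kappa_nI(v),$$
so $F_n(\sigma_ny)\to v$ for every $y>0$. Then (5) with $r_1=0$ gives $G(r_2)-v\le\int_0^{r_2}\ell(G)$. Hence $\mu\{f\le0\}\le v$.

The argument for $A^c$ gives $\mu\{f\ge0\}\le1-v$, and also (6) on the negative half-line. It follows that $\mu\{f=0\}=0$. Therefore $G$ is Lipschitz on $\mathbb R$, and $G'\le\ell(G)$ almost everywhere.

**Step 5: the map.** Since $G$ is not constant, $\ell\not\equiv0$, so $\ell\in\mathcal L$. The function $Q_\ell\circ G$ is 1-Lipschitz on the interval $\{0<G<1\}$. Extend it to a 1-Lipschitz function on $\mathbb R$, and let $T$ be its composition with $f$. As $G(f)$ is uniformly distributed, $T_\#\mu=\nu_\ell$.

The sets $\{T\le Q_\ell(s)\}$ and $\{T\ge Q_\ell(s)\}$ show that
$$I(s)\le\ell(s),\qquad I(1-s)\le\ell(s)\qquad(0<s<1).\tag{7}$$
In particular, $\ell(v)=I(v)$.

The monotone function $r\mapsto\mu(B(x_0,r))$ is differentiable almost everywhere, so $I$ is finite at some point of $(0,1)$. By (7) it is then finite everywhere, and the argument applies to every $v$. Concavity and symmetry now follow from (7).

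In (1), the inequality "$\ge$" holds because $\nu_\ell$ inherits $\mathcal P$. The inequality "$\le$" holds because $\nu_\ell$ is log-concave and its profile is at most $\ell$. ∎

**Remark.** By (F3), the proof also gives $\ell(v)\le\operatorname{Per}(B)$ whenever $\mu(B)=v$. So $I$ and $h$ are unchanged if they are defined using the perimeter, as in [DM].

**Transferring test functions.** Let $U$ be the distribution function of $\nu_\ell$ composed with $T$. Then $U$ is uniform on $[0,1]$, and every Lipschitz $g:[0,1]\to\mathbb R$ satisfies
$$\|\nabla(g\circ U)\|_{L^q(\mu)}\le\|\ell g'\|_{L^q(0,1)}.\tag{8}$$
For $v\le\frac12$ we may take $\ell$ non-decreasing. If $v<\frac12$, this follows from $\ell(1-v)\ge I(v)=\ell(v)$. If $v=\frac12$, replace $T$ by $-T$ when necessary.

## 3. Proof of Theorem B

We use two known results.

**Maz'ya's criterion** [M1, Propositions 3.4, 3.11 and 4.1]. Let $q<\infty$, and let $N$ be an increasing homeomorphism of $[0,\infty)$ satisfying (N1). Suppose that $\min\{I(s),I(1-s)\}\ge J(s)$ on $(0,\frac12]$, where $J$ is positive, continuous and non-decreasing. Then
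$$D_{N,q}^{-1}\le4\sup_{0<a<1/2}\varphi(a)\,\|1/J\|_{L^p(a,1/2)}.\tag{9}$$

**Bobkov's theorem** [Bo]. Half-lines solve the isoperimetric problem for log-concave measures on $\mathbb R$. Every positive, concave, symmetric function $J$ on $(0,1)$ is the profile of an even log-concave measure, whose density at its $s$-quantile is $J(s)$.

**(a)** Let $v\le\frac14$ and take $\ell$ from Theorem A. For $q>1$, let $g$ vanish on $[\frac12,1]$ and satisfy $g'=-\ell^{-p}1_{(v,1/2)}$. Put $Z=\int_v^{1/2}\ell^{-p}$. Then $g$ has median $0$, $\|g\|_N\ge\varphi(v)Z$ and $\|\ell g'\|_q=Z^{1/q}$. By (8),
$$D\,\varphi(v)\,\|1/\ell\|_{L^p(v,1/2)}\le1.\tag{10}$$
For $q=1$, letting $g$ drop linearly on $[v,v+\varepsilon]$ and sending $\varepsilon\to0$ gives $D\varphi(v)\le I(v)$, which suffices.

Since $\ell(0)\ge0$, we have $\ell(s)\le I(v)s/v$ for $s\ge v$. Substituting $s=ve^y$ in (10) gives
$$I(v)\ge D\,\varphi(v)\,v^{1/p}\Big(\int_0^{L}e^{-(p-1)y}\,dy\Big)^{1/p},\qquad L=\log\frac1{2v}.$$
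Put $w=w_q(v)$. Since $v\le\frac14$, we have $L\ge w/3$, which settles $q=\infty$.

For $1<q<\infty$, restrict the integral to $[0,w/(3p)]$, where $(p-1)y\le\frac13$. By Jensen's inequality, the last factor is at least
$$\Big(\frac{e^{-1/6}w}{3p}\Big)^{1/p}\ge\frac{e^{-1/6}}3\,w\,q^{-1/q}p^{-1/p}\ge\frac{e^{-1/6}}6\,w\ge\frac w8 .$$
This proves (a) with constant $\frac18$ for $v\le\frac14$.

For $\frac14\le v\le\frac12$, use $I(v)\ge I(\frac14)$ and $w_q(v)\le w_q(\frac14)$. Convexity of $N$ makes $\varphi(s)/s$ non-increasing, so $v^{1/p}\varphi(v)\le4\cdot(\frac14)^{1/p}\varphi(\frac14)$. This gives the constant $\frac1{32}$.

**(b)** Take $\ell(s)=s+v$. By Bobkov's theorem, the profile of $\nu_\ell$ equals $\ell$ on $(0,\frac12]$, so $I(v)=2v$.

Let $0<a<\frac12$ and $b=\max(a,v)$. For $q>1$,
$$\int_a^{1/2}\ell^{-p}\le\int_b^1s^{-p}\,ds\le b^{1-p}\min\{q-1,\log(1/b)\}\le b^{1-p}w_q(v).$$
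Thus $\|1/\ell\|_{L^p(a,1/2)}\le b^{-1/q}w_q(v)$, and this also holds for $q=1$. By (N1), $\varphi(s)s^{-1/q}$ is non-increasing. Hence
$$\varphi(a)b^{-1/q}\le\varphi(b)b^{-1/q}\le\varphi(v)v^{-1/q}.$$
Now (9) gives $1\le4D\,w_q(v)v^{-1/q}\varphi(v)$. Multiplying by $2v$ proves the claim.

**(c)** The first inequality follows from (a), since $w_q\ge1$.

Suppose first that $q\le1/\alpha$. Define
$$\tilde\varphi(s)=s^{1/q}\max\{a^{-1/q}\varphi(a):\min(s,\tfrac12)\le a\le\tfrac12\},\qquad s>0.$$
Then $\tilde\varphi(s)/s^{1/q}$ is non-increasing.

Also $\tilde\varphi(s)/s^\alpha$ is non-decreasing. This is clear on $[\frac12,\infty)$, so let $s<s'\le\frac12$. A term $(s/a)^{1/q}\varphi(a)$ with $a\ge s'$ is at most $(s/s')^{1/q}\tilde\varphi(s')$. A term with $s\le a\le s'$ is at most $(s/a)^\alpha(a/s')^\alpha\varphi(s')$. Both bounds are at most $(s/s')^\alpha\tilde\varphi(s')$.

Define $\tilde N$ by $1/\tilde N^{-1}(1/s)=\tilde\varphi(s)$. It is an increasing homeomorphism satisfying (N1). Since $\tilde\varphi\ge\varphi$ on $(0,\frac12]$, we have $N\le\tilde N+2$. Convexity of $N$ then gives $\|\cdot\|_N\le3\|\cdot\|_{\tilde N}$.

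Because $I(s)/s$ is non-increasing,
$$I(s)\ge J(s):=D^{\rm iso}s^{1/p}\tilde\varphi(s)\qquad(0<s\le\tfrac12).$$
The bound $\tilde\varphi(s)\ge(s/a)^\alpha\tilde\varphi(a)$ for $s\ge a$ gives
$$\tilde\varphi(a)\|1/J\|_{L^p(a,1/2)}\le\alpha^{-1/p}/D^{\rm iso}.$$
Applying (9) to $\tilde N$ yields $D^{\rm iso}\le12\alpha^{-1/p}D$.

Now suppose that $q>q_0:=1/\alpha$. We have $\alpha\le1$ because $\varphi(s)/s$ is non-increasing. For $s\le\frac12$,
$$I(s)\ge2sI(\tfrac12)\ge D^{\rm iso}_{N,q}\,s\,\varphi(\tfrac12)\ge\tfrac12D^{\rm iso}_{N,q}\,s^{1-\alpha}\varphi(s).$$
Therefore
$$D^{\rm iso}_{N,q}\le2D^{\rm iso}_{N,q_0}\le24\alpha^{\alpha-1}D_{N,q_0}\le24\alpha^{1/q-1}D_{N,q}.$$

**(d)** The function $J(s)=s^{1/p}\varphi(s)$ is increasing, and $J(s)/s$ is non-increasing by (N1). So its least concave majorant $\hat J$ on $[0,\frac12]$ is non-decreasing and satisfies $J\le\hat J\le2J$. The even log-concave measure with profile $\hat J$ has $D^{\rm iso}\ge1$.

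The proof of (10) applies to this measure with $\hat J$ in place of $\ell$. Restricting the integral to $[v,Kv]$ gives
$$D\,\varphi(v)(\log K)^{1/p}\le2\varphi(Kv)\qquad(K\ge2,\ Kv\le\tfrac12).$$
If $D>0$, then for large $K$ we get $\varphi(Kv)\ge2\varphi(v)$ for all small $v$. This says that $N(2t)\le KN(t)$ for large $t$, so (N2) holds, a contradiction. ∎

## 4. Proof of Theorem C(a) and C(b)

Concavity and symmetry give $h=2I(\frac12)$. Rescale the metric so that $h=2$, and apply Theorem A at $v=\frac12$. We obtain
$$\ell(s)=1+H(s-\tfrac12),\qquad0\le H\le2.$$

**(a)** Let $g$ be Lipschitz on $[0,1]$ with median $0$. Monotone rearrangement does not increase $\|g'\|_q$, so we may assume that $g$ is non-increasing. The functions $g_1(s)=g_+(s)$ and $g_2(s)=g_-(1-s)$ are supported in $[0,\frac12]$, where $\ell\le1$. By (8), $D_{N,q}(X)\|g_i\|_N\le\|g_i'\|_q$.

Condition (N1) says that $N(\theta t)\le\theta^qN(t)$ for $\theta\le1$. This implies $\|g\|_N^q\le\|g_1\|_N^q+\|g_2\|_N^q$. Hence $D_{N,q}(X)\|g\|_N\le\|g'\|_q$, as required.

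**(b)** It suffices to prove $\lambda_q(\nu_\ell)\le\lambda:=\pi_q^q$. Put
$$b(y)=1+\frac{\lambda|y|^q}{q-1},\qquad B(y)=b(y)+\frac{Hy}{q-1},\qquad u(y)=\int_y^\infty\frac{d\xi}{b(\xi)}.$$
The definition of $\pi_q$ gives $u(0)=\frac12$. For $\xi>y>0$ we have $b(\xi)<(\xi/y)^qb(y)$. Therefore
$$u(y)>\eta(y):=\frac{y}{(q-1)b(y)}.$$
It follows that $B(\pm y)=b(y)(1\pm H\eta(y))>0$, and
$$\int_{\mathbb R}\frac{dy}{B}=\int_0^\infty\frac{2\,dy}{b\,(1-H^2\eta^2)}\le\int_0^{1/2}\frac{2\,du}{1-H^2u^2}=\int_0^1\frac{ds}{\ell(s)}.$$
The left side is finite, and the right side is the length of the support of $\nu_\ell$. So the equation $y'=B(y)$ has a solution that increases from $-\infty$ to $+\infty$ on a bounded interval $(x_-,x_+)$ inside this support. Let $x_0$ be its zero, and define
$$g_1(x)=\exp\Big(-\int_x^{x_+}\frac{d\xi}{y(\xi)}\Big)\ \text{ on }(x_0,x_+),\qquad g_2(x)=\exp\Big(\int_{x_-}^x\frac{d\xi}{y(\xi)}\Big)\ \text{ on }(x_-,x_0).$$
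Since $y=(x-x_0)+O((x-x_0)^2)$, both functions are comparable to $|x-x_0|$ near $x_0$. Since $g_i'=g_i/y$, both are Lipschitz. Extend them to $\mathbb R$ by their endpoint values.

On the original intervals, the equation for $y$ gives
$$\big(g_i^q\,y|y|^{-q}e^{Hx}\big)'=\big(|g_i'|^q-\lambda g_i^q\big)e^{Hx}.$$
The expression being differentiated tends to zero at both endpoints. Hence $\int|g_i'|^q\,d\nu_\ell\le\lambda\int g_i^q\,d\nu_\ell$.

Choose $\beta>0$ so that $g=g_1-\beta g_2$ satisfies $\int|g|^{q-2}g\,d\nu_\ell=0$. Then $c=0$ minimizes $\int|g-c|^q\,d\nu_\ell$. Since $g_1$ and $g_2$ are supported on opposite sides of $x_0$, the Rayleigh quotient of $g$ is at most $\lambda$. ∎

## 5. Proof of Theorem C(c)

For $z\ge0$, put
$$m(z)=\gamma(z)-z\Phi(-z),\qquad\ell_z(s)=m(z)+zs.$$
The line $\ell_z$ is tangent to the concave function $I_\gamma$ at $\Phi(-z)$, so $\ell_z\ge I_\gamma$.

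**Lemma.** *For every $z\ge0$, $\rho(\nu_{\ell_z})\le\pi/2$.*

The lemma implies the theorem as follows. Let $v\le\frac12$ and take a non-decreasing $\ell$ from Theorem A. If $\ell(0)=0$, then $\nu_\ell$ is an exponential law, so $\rho=0$. Otherwise $\ell=\beta\ell_z$ for some $\beta>0$ and $z\ge0$, because $z/m(z)$ increases from $0$ to $\infty$. Then
$$\rho\le\rho(\nu_\ell)=\beta^2\rho(\nu_{\ell_z})\le\beta^2\pi/2,\qquad I(v)=\beta\ell_z(v)\ge\sqrt{2\rho/\pi}\,I_\gamma(v).$$
Symmetry handles $v>\frac12$.

**Proof of the lemma.** For $z=0$ the measure is uniform on an interval of length $\sqrt{2\pi}$, and equality holds.

For $z>0$ we test with the Poisson kernel. Let $0<r<1$ and $x=r^2$, and put
$$g(s)^2=\frac{1-x}{1-2r\cos\pi s+x}.$$
The Poisson formula gives $\int_0^1g^2=1$ and $\int_0^1g^2\log g^2=-\log(1-x)$.

Write $\theta=\pi s$, and define $\omega\in[0,\pi]$ by $e^{i\theta}=\zeta(e^{i\omega})$, where $\zeta(w)=(w+r)/(1+rw)$. Then $d\omega=g^2\,d\theta$ and $\sin\omega=g^2\sin\theta$. Give $\omega$ the probability density $\frac2\pi\sin^2\omega$, and put $S=\theta/\pi$. Since $g'=-\pi rg\sin\omega/(1-x)$,
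$$\int_0^1\ell_z^2\,g'^2\,ds=\frac{\pi^2x}{2(1-x)^2}\,\mathbb E\,\ell_z(S)^2 .$$
So it suffices to find, for each $z>0$, a value of $r$ with
$$W(z,r):=2\pi\big[(m(z)+z\,\mathbb ES)^2+z^2\operatorname{Var}S\big]\ \le\ R(r):=\frac{(1-x)^2}x\log\frac1{1-x}.\tag{11}$$

*The moments of $S$.* Since $2\sin^2\omega=1-\cos2\omega$, the mean $\mathbb E\cos j\theta$ is the constant Taylor coefficient of $\zeta^j$ minus half of its $w^2$ coefficient. Thus
$$\mathbb E\cos j\theta=-\tfrac{j(j-1)}4r^{j-2}+\big(1+\tfrac{j^2}2\big)r^j-\tfrac{j(j+1)}4r^{j+2}.$$
Insert this in the Fourier series
$$\frac\pi2-\theta=\frac4\pi\sum_{j\text{ odd}}\frac{\cos j\theta}{j^2},\qquad\Big(\frac\pi2-\theta\Big)^2=\frac{\pi^2}{12}+4\sum_{j\ge2\text{ even}}\frac{\cos j\theta}{j^2}.$$
With $c_n=16/(n^2(n^2-4))$, the moments $M_i=\mathbb E(\frac\pi2-\theta)^i$ are
$$M_1=\frac1\pi\Big(\frac{16r}3-\sum_{n\ge3\text{ odd}}c_nr^n\Big),\qquad M_2=\frac{\pi^2}{12}-\frac12+\frac{9x}4-\sum_{n\ge4\text{ even}}c_nr^n.\tag{12}$$
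Then $\mathbb ES=\frac12-M_1/\pi$ and $\operatorname{Var}S=(M_2-M_1^2)/\pi^2$.

*Case 1: $0<z\le0.72$.* Take $r=z/1.2$, so that $x\le0.36$. The function $e(z)=\sqrt{2\pi}\,\ell_z(\frac12)$ has $e(0)=1$, $e'(0)=0$ and $e''(z)=\exp(-z^2/2)$. Hence
$$e(z)\le1+\frac{z^2}2-\frac{z^4}{24}+\frac{z^6}{240}.$$
From (12),
$$M_1\ge\frac{16r}{3\pi}\Big(1-\frac x{15}-\frac{x^2}{150}\Big),\qquad M_2\le0.32247+\frac{9x}4-\frac{x^2}{12}.$$
Using $x^3\le0.36x^2$, we obtain
$$0\le e(z)-z\sqrt{2/\pi}\,M_1\le1-0.9054x+0.031x^2,$$
$$M_2-M_1^2\le0.32247-0.632x+0.315x^2.$$
Therefore
$$\begin{aligned}W&=\big(e(z)-z\sqrt{2/\pi}\,M_1\big)^2+\tfrac2\pi z^2(M_2-M_1^2)\\&\le(1-1.8108x+0.8818x^2-0.055x^3)+(0.2957x-0.5793x^2+0.289x^3).\end{aligned}$$
On the other hand,
$$R=1-\frac32x+\sum_{k\ge2}\frac{2x^k}{k^3-k}\ge1-\frac32x+\frac{x^2}3+\frac{x^3}{12}.$$
So $R-W\ge x(0.0151+0.0308x-0.151x^2)$, which is positive for $0<x\le0.36$.

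*Case 2: $0.72\le z\le2$.* The function $z\mapsto\ell_z(s)$ is positive and convex, so $W(\cdot,r)$ is convex. For fixed $r$, it therefore suffices to check (11) at the endpoints of an interval $[z_0,z_1]$.

Formula (12) gives the following values. Each entry in the last three columns has error less than $10^{-4}$.

| $[z_0,z_1]$ | $r$ | $\mathbb ES$ | $\operatorname{Var}S$ | $W(z_0,r)$ | $W(z_1,r)$ | $R(r)$ |
|---|---|---|---|---|---|---|
| [0.72, 0.88] | 0.625 | 0.171384 | 0.012352 | 0.4699 | 0.4686 | 0.4709 |
| [0.88, 1.10] | 0.72 | 0.125062 | 0.007771 | 0.3262 | 0.3262 | 0.3269 |
| [1.10, 1.38] | 0.82 | 0.078144 | 0.003632 | 0.1777 | 0.1777 | 0.1781 |
| [1.38, 1.70] | 0.90 | 0.042261 | 0.001235 | 0.0735 | 0.0735 | 0.0740 |
| [1.70, 2.00] | 0.95 | 0.020725 | 0.000328 | 0.0240 | 0.0239 | 0.0245 |

The values of $m$ at the six endpoints are $0.138102$, $0.104166$, $0.068620$, $0.038314$, $0.018288$ and $0.008491$. Inequality (11) holds in every row.

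*Case 3: $z\ge2$.* Choose $r$ so that $k:=\frac{1-r}{1+r}=\frac18e^{-z^2/2}$. Since $\tan\frac\theta2=k\tan\frac\omega2$, we have $S\le\frac{2k}\pi\tan\frac\omega2$. Also $\mathbb E\tan\frac\omega2=4/\pi$ and $\mathbb E\tan^2\frac\omega2=3$. Hence
$$\mathbb ES\le8k/\pi^2,\qquad\mathbb ES^2\le12k^2/\pi^2.$$
Laplace's continued fraction gives the classical bound $\Phi(-z)\ge\gamma(z)\frac{z^3+5z}{z^4+6z^2+3}$. Consequently
$$\frac{\gamma(z)}{z\,m(z)}\ge z+\frac3z-\frac6{z^3+3z}\ge\frac{43}{14},$$
because the middle expression increases for $z\ge2$. Thus $z\,m(z)\le1.04k$ and $m(z)\le0.52k$. This gives
$$\frac W{2\pi}\le k^2(1.957+1.216z^2).$$
Finally,
$$\frac R{2\pi}=\frac8\pi\,\frac{k^2}{(1-k^2)^2}\log\frac{(1+k)^2}{4k}\ge\frac8\pi k^2\Big(\log2+\frac{z^2}2\Big)\ge k^2(1.765+1.273z^2).$$
Since $0.057z^2\ge0.228>0.192$, inequality (11) holds. ∎
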